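\documentclass[12pt,a4paper,leqno]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{thm}
\newcommand{\newpara}{\medskip\noindent\refstepcounter{thm}{\bf(\thethm)\;}}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\al}{\alpha}
\newcommand{\ov}[1]{\overline{#1}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\CH}{CH}
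\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}

\begin{document}
\title{\textbf{On the Rost kernel of a central simple algebra over field extensions}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A$ be a central simple algebra of index prime to the characteristic. A conjecture made by Suslin in 1985 describes the kernel of the cup product with the class of $A$ in terms of reduced norms from the tensor powers of $A$. We determine the algebras for which this description is correct over every field extension: they are those whose index is divisible neither by $8$ nor by the square of an odd prime. In characteristic $0$, we show that every algebra of index $\ell^b$, with $\ell$ an odd prime and $b\ge2$, violates the conjecture over an extension of cohomological dimension $3$ that changes neither its period nor its index. In particular, the conjecture of Hu and Wu on fields of cohomological dimension $3$ fails already in odd prime period, where they proved it for henselian discrete valuation fields.
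\end{abstract}

\noindent{\bf Key words:} Reduced norms, Rost invariant, Severi--Brauer varieties, Rost motives, cohomological dimension

\medskip
\noindent{\bf MSC classification:} 16K50, 12G05, 12G10, 14C25

\section{Introduction}

Let $F$ be a field and $\al\in\Br(F)$ a class of index prime to the characteristic. We denote by $\Nrd(\al)\subseteq F^*$ the group of reduced norms of any algebra in the class $\al$. In the terminology of Hu and Wu \cite{HW}, the \emph{Rost kernel} and the \emph{Suslin group} of $\al$ are
\[
\cR(\al)=\{\lambda\in F^*\mid \al\cup(\lambda)=0\in H^3(F,\Q/\Z(2))\},
\qquad
\cS(\al)=\prod_{i\ge1}\Nrd(i\al)^i .
\]
We have $\Nrd(\al)\subseteq\cS(\al)\subseteq\cR(\al)$. If $A$ represents $\al$, then $\cR(\al)/\Nrd(\al)$ is the kernel of the Rost invariant of $\mathbf{SL}_1(A)$. \emph{Suslin's conjecture} \cite[Conjecture 24.6]{Su} is the equality $\cR(\al)=\cS(\al)$.

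\begin{example}\label{known}
The equality is known in the following situations.
\begin{enumerate}
\item The index of $\al$ is a prime (Merkurjev--Suslin \cite[Theorem 12.2]{MS}).
\item The index of $\al$ is $4$ (see \cite[\S1]{Me95}).
\item The cohomological dimension $\cd(F)$ is at most $2$. Then $\Nrd(\al)=F^*$ \cite[Theorem 24.8]{Su}.
\item $F$ is the function field of a $p$-adic curve and the period of $\al$ is prime to $p$ (Parimala--Preeti--Suresh \cite{PPS}).
\item The period of $\al$ is a prime $\ell$, and $F$ is a henselian discrete valuation field whose residue field has characteristic $\ne\ell$ and cohomological $\ell$-dimension $\le2$ \cite[Corollary 1.5]{HW}.
\end{enumerate}
\end{example}

On the other hand, there are counterexamples among tensor products of two cyclic algebras of odd prime degree \cite[\S2]{Me95} and of three quaternion algebras \cite[p.~283]{KLST}. These are particular algebras, analyzed by means of valuations at which they ramify, and their centers have cohomological dimension at least $4$.

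\newpara\label{questions}
Two questions arise from these results. The first is to decide which algebras satisfy Suslin's conjecture over all extensions of their center. For the vanishing of $\mathrm{SK}_1$, the corresponding question was recently settled by Baek and Merkurjev \cite{BM}. The second is whether a bound on the cohomological dimension restores the conjecture. Hu and Wu conjectured that $\cd(F)\le3$ suffices \cite[Conjecture 6.2]{HW}.

\medskip
Our first theorem answers the first question.

\begin{thm}\label{main1}
Let $k$ be a field and $\al\in\Br(k)$ a class of index prime to $\mathrm{char}(k)$. The following are equivalent:
\begin{enumerate}
\item $\cR(\al_F)=\cS(\al_F)$ for every field extension $F/k$.
\item $\ind(\al)$ is divisible neither by $8$ nor by the square of an odd prime.
\end{enumerate}
\end{thm}

Our second theorem says that, at odd primes, no further algebra is gained by restricting to extensions of cohomological dimension $3$.

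\begin{thm}\label{main2}
Let $k$ be a field of characteristic $0$, $\ell$ a prime, and $\al\in\Br(k)$ a class of index $\ell^b$. Assume $b\ge2$ if $\ell$ is odd and $b\ge3$ if $\ell=2$. Then there is a field extension $F/k$ such that:
\begin{enumerate}
\item $\cd(F)=3$ if $\ell$ is odd, and $\cd(F)\le4$ if $\ell=2$;
\item $\ind(i\al_F)=\ind(i\al)$ for all $i$, so that $\al_F$ has the period and the index of $\al$;
\item $\cR(\al_F)\not\subseteq\Nrd(\al_F)\cdot F^{*\ell}$, and hence $\cR(\al_F)\ne\cS(\al_F)$.
\end{enumerate}
\end{thm}

The last implication holds because, for a class of $\ell$-power period,
\begin{equation}\label{Sincl}
\cS(\al_F)\subseteq\Nrd(\al_F)\cdot F^{*\ell}.
\end{equation}

\begin{coro}\label{types}
Let $\ell$ be an odd prime and $1\le a\le b$. Suslin's conjecture holds for all classes of period $\ell^a$ and index $\ell^b$ over all fields of characteristic $0$ and cohomological dimension $3$ if and only if $b=1$.
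\end{coro}
\begin{proof}
For $b=1$ this is Example \ref{known} (1). For $b\ge2$, apply Theorem \ref{main2} to a tensor product of generic symbol algebras, one of degree $\ell^a$ and $b-a$ of degree $\ell$.
\end{proof}

Thus the conjecture of Hu and Wu fails when period and index are equal, and it fails in period $\ell$. In their language, there are fields of cohomological dimension $3$ that are not Rost $\ell$-divisible. By Example \ref{known} (5), a counterexample of period $\ell$ over such a field cannot be detected at a discrete valuation of residue characteristic $\neq\ell$.

We therefore use a global obstruction. Let $\ell$ be odd, let $X$ be the Severi--Brauer variety of an algebra of degree $\ell^2$, and let $\lambda$ be a rational function on a smooth variety $B$ with $\dv(\lambda)=\ell\Delta$. If $\lambda$ lies in the Suslin group, then $X\times B$ carries a cycle of codimension $2\ell+1$ in which $h^{2\ell}$ has coefficient $\Delta$, where $h$ is the hyperplane class (\S\ref{sec2}). In \S\ref{sec3} we construct $B$ and an element $\lambda$ of the Rost kernel for which such a cycle would produce an additive polynomial of degree $2\ell$ in characteristic $\ell$. In \S\ref{sec4} we show that the obstruction survives the generic splitting of symbols of degree $4$. The theorems are deduced in \S\ref{sec5}.

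Some ingredients come from earlier work. As in \cite{Me95}, our $\lambda$ is a norm from a cyclic subfield of each factor of a tensor product. Lowering the cohomological dimension by a tower of function fields is Merkurjev's method \cite{Me91}. We control the tower through the Chow groups of Rost motives, as Karpenko and Merkurjev do in \cite{KM}, following Vishik. What we add is a version of that control which takes account of the divisors on a model of the base field.

\section{An obstruction in the Picard group}\label{sec2}

\newpara\label{notation}
We fix a prime $\ell$ and put
\[
(r,e,d)=\begin{cases}(2,\,2\ell,\,3)&\text{if $\ell$ is odd},\\ (3,\,6,\,4)&\text{if $\ell=2$},\end{cases}
\qquad q=\ell^r .
\]
The integer $e$ is divisible by $\ell$ but not by $\ell^2$, and it is not a power of $\ell$. Moreover,
\begin{equation}\label{ineq}
e+1<q\qquad\text{and}\qquad e+1<\frac{\ell^d-1}{\ell-1}.
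\end{equation}
Until the end of \S\ref{sec4} we use the following notation:
\begin{enumerate}
\item $k$ is a field containing a primitive $\ell$-th root of unity $\omega$. A bar denotes base change to a separable closure $\ov k$.
\item $D$ is a central division $k$-algebra of degree $q$, and $X$ is its Severi--Brauer variety. The hyperplane class of $\ov X\cong\PP^{q-1}$ is $h$.
\item Divisors and Chow groups $\CH$ have coefficients in $\Z_{(\ell)}$, and $\Ch=\CH/\ell$.
\item A \emph{model} is a smooth irreducible quasi-projective $k$-variety.
\end{enumerate}

The first lemma is due to Karpenko \cite{Ka}. We include a short proof.

\begin{lemma}\label{degree}
Let $A$ be a central simple algebra of degree $n$ whose index $N$ is a power of $\ell$, and let $0\le j<n$. The Severi--Brauer variety of $A$ has a cycle of codimension $j$ and degree prime to $\ell$ if and only if $N\mid j$.
\end{lemma}
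\begin{proof}
If $N\mid j$, take a twisted linear subspace. For the converse we may assume $N>1$. By \cite[\S8, Theorem 4.1]{Qu}, $K_0$ of the Severi--Brauer variety is the subgroup of $K_0(\PP^{n-1})=\Z[\xi]/(\xi-1)^n$ spanned by the elements $\ind(A^{\otimes i})\,\xi^i$, $0\le i<n$. A subvariety of codimension $j$ and degree prime to $\ell$ therefore gives a polynomial
\[
y=(\xi-1)^jw(\xi)\in\Z[\xi],\qquad \ell\nmid w(1),
\]
which is congruent modulo $N$ to a polynomial $g(\xi^\ell)$.

By Weierstrass preparation in $(\Z/N)[\![z-1]\!]$, the series $g(z)$ is a unit times a distinguished polynomial $W(z)$. Then $W(\xi^\ell)$ is distinguished in $(\Z/N)[\![\xi-1]\!]$, and it differs from $y$ by a unit. Uniqueness in the preparation theorem gives $W(\xi^\ell)=(\xi-1)^j$ in $(\Z/N)[\xi]$. Comparing the coefficients of $\xi$, we get $N\mid j$.
\end{proof}

\begin{defn}
Let $B$ be a model. A prime divisor $Z\subset B$ is \emph{small} if $\ind(D_{k(Z)})$ divides $\ell$. A divisor on $B$ is \emph{admissible} if its coefficient at every prime divisor that is not small is divisible by $\ell$.
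\end{defn}

\begin{lemma}\label{length}
Let $\cO$ be a discrete valuation ring containing $k$, with valuation $v$, fraction field $K$ and residue field $\kappa$. Put $N=\ind(D_\kappa)$.
\begin{enumerate}
\item For every $a\in D_K^*$, the integer $v(\Nrd a)$ is divisible by $N$.
\item Let $\Delta$ be an admissible divisor on a model $B$, and let $\varphi\colon\Spec\cO\to B$ be a $k$-morphism whose image is not contained in the support of $\Delta$. If $\ell^2\mid N$, then $v(\varphi^*\Delta)$ is divisible by $\ell$.
\end{enumerate}
\end{lemma}
\begin{proof}
A simple $D_\kappa$-module has dimension $qN$. So the $\cO$-length of a $D_\cO$-module of finite length is divisible by $qN$.

(1) Since $N\mid q$, we may scale $a$ so that $a\in D_\cO$. Then $D_\cO/aD_\cO$ has length $q\,v(\Nrd a)$.

(2) We may assume that $\Delta=Z$ is a small prime divisor. Let $R$ be the local ring of $B$ at the image of the closed point, and let $f\in R$ be an equation of $Z$. We may assume that $f$ is not a unit. Put $N'=\ind(D_{k(Z)})$, and let $M$ be a $D_{R/f}$-lattice in a simple $D_{k(Z)}$-module.

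A finite free resolution of $M$ over $R$ is exact over $R[1/f]$, so it has a determinant in $R[1/f]^*/R^*$. This determinant is $f^{qN'}$, because $M$ has length $qN'$ at the generic point of $Z$. Determinants commute with the base change $R\to\cO$, whence
\[
qN'\,v(\varphi^*Z)=\sum_j(-1)^j\,\mathrm{length}_\cO\,\mathrm{Tor}^R_j(M,\cO).
\]
The Tor groups are $D_\cO$-modules, so $N$ divides $N'v(\varphi^*Z)$. The assertion follows since $N'\mid\ell$.
\end{proof}

\newpara
For a model $B$, define
\[
c\colon\CH^{e+1}(X\times B)\longrightarrow\CH^1(\ov B),\qquad
c(\zeta)=\mathrm{pr}_{2*}\big(h^{q-1-e}\cdot\ov\zeta\big).
\]
In other words, $c(\zeta)$ is the coefficient of $h^e$ in the expansion of $\ov\zeta$ in powers of $h$. The map $c$ commutes with pull-back and with proper push-forward in the variable $B$. Set
\[
\Lambda(B)=\mathrm{Im}(c)+\ell\cdot\mathrm{Im}\big(\CH^1(B)\to\CH^1(\ov B)\big).
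\]

\begin{lemma}\label{vertical}
Let $B$ be a model.
\begin{enumerate}
\item Let $W\subset X\times B$ be an integral subvariety of codimension $e+1$, and let $Z$ be its image in $B$. If $Z$ has codimension $\ge2$, then $c(W)=0$. If $Z$ is a divisor, then $c(W)$ is the class of an admissible multiple of $Z$.
\item The class of every admissible divisor lies in $\Lambda(B)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The class $c(W)$ is supported on $\ov Z$, so it vanishes if $Z$ has codimension $\geq 2$. If $Z$ is a divisor, the generic fiber of $W\to Z$ has codimension $e$ in $X_{k(Z)}$, and $c(W)=n[\ov Z]$ where $n$ is its degree. Every subvariety of $X_{k(Z)}$ of codimension $e$ arises in this way. As $\ell$ divides $e$ exactly once, Lemma \ref{degree} shows that $n$ can be prime to $\ell$ if and only if $Z$ is small. Both assertions follow.
\end{proof}

\begin{prop}\label{obstruction}
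Let $B$ be a model, $K=k(B)$, and let $\lambda\in K^*$ satisfy $\dv(\lambda)=\ell\Delta$. If $\lambda\in\Nrd(D_K^*)\cdot K^{*\ell}$, then $[\ov\Delta]\in\Lambda(B)$.
\end{prop}
\begin{proof}
Write $\lambda=\Nrd(a)g^\ell$. Then $\ell(\Delta-\dv g)=\dv(\Nrd a)$. By Lemma \ref{length} (1), the divisor $\Delta-\dv g$ is admissible. Now apply Lemma \ref{vertical} (2).
\end{proof}

\section{A generic counterexample}\label{sec3}

In this section we construct a model on which the obstruction of Proposition \ref{obstruction} is nonzero.

\newpara\label{construction}
Let $H$ be the $\FF_\ell$-vector space with coordinates $x,u_1,\dots,u_r,t_1,\dots,t_r$. We regard linear forms on $H$ as characters by means of $\omega$. Let $G=\FF_\ell^r$, with basis $\sigma_1,\dots,\sigma_r$ and dual basis $\chi_1,\dots,\chi_r$. Let $g\in G$ act on $a\in H$ by
\[
x(ga)=x(a),\qquad t_i(ga)=t_i(a),\qquad u_i(ga)=u_i(a)+\chi_i(g)x(a),
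\]
and put $\Gamma=H\rtimes G$. We extend all these coordinates to functions on $\Gamma$. Then $x$, $t_i$ and $\chi_i$ are characters of $\Gamma$, and
\begin{equation}\label{cochain}
u_i(\gamma\gamma')=u_i(\gamma)+u_i(\gamma')+\chi_i(\gamma)x(\gamma')\qquad(\gamma,\gamma'\in\Gamma).
\end{equation}

Let $\Theta$ be the $\FF_\ell$-span of $t_1,\dots,t_r$, and let $V$ be the $k$-vector space with basis $(v_t)_{t\in\Theta}$. It has dimension $q$. The formulas
\[
a\cdot v_t=\omega^{t(a)}v_t\quad(a\in H),\qquad \sigma_i\cdot v_t=v_{t+t_i}
\]
define a homomorphism $\Gamma\to\PGL(V)$, together with a lifting $H\to\GL(V)$.

Let $E$ be the $\PGL(V)$-torsor of isomorphisms $\End(V)\to D$, so that $X=(E\times\PP(V))/\PGL(V)$. Choose an open subset $U$ of a linear representation of $\Gamma$ on which $\Gamma$ acts freely and whose complement has codimension $>e+1$. Put
\[
B=(U\times E)/\Gamma,\qquad B_H=(U\times E)/H .
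\]
These are models, and $B_H\to B$ is a $G$-torsor. We use the same letter for a character and for the first Chern class of the associated line bundle.

A nonzero rational section of the line bundle on $B$ associated with $x$ is a semi-invariant function on $U\times E$. Its $\ell$-th power is an element $\lambda\in k(B)^*$ such that
\begin{equation}\label{divlambda}
\dv(\lambda)=\ell\Delta,\qquad [\Delta]=x\in\CH^1(B).
\end{equation}

\begin{lemma}\label{inR}
The algebra $D_{k(B)}$ is a tensor product of $r$ symbol algebras of degree $\ell$, and $\lambda$ is a reduced norm from each factor. In particular, $\lambda$ lies in the Rost kernel of $D_{k(B)}$.
\end{lemma}
\begin{proof}
The algebra $D_{k(B)}$ is the twist of $\End(V)$ by the Galois extension $k(U\times E)/k(B)$ with group $\Gamma$. Write $V=(k^\ell)^{\otimes r}$. The $i$-th factor of $\End(V)$ is generated by a diagonal matrix and a cyclic shift, which commute up to $\omega$. The group $\Gamma$ acts on these generators by the characters $\pm\chi_i$ and $\pm t_i$. So the twist of this factor is a symbol algebra $(a_i,b_i)_\ell$, where $a_i$ and $b_i$ are Kummer elements for these characters.

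By \eqref{cochain} we have $\chi_i\cup x=0$ in $H^2(\Gamma,\FF_\ell)$. Hence $(a_i,\lambda)_\ell$ is split, and $\lambda$ is a norm from the maximal subfield $k(B)(\sqrt[\ell]{a_i})$ of $(a_i,b_i)_\ell$.
\end{proof}

The next lemma is the one place where we use that $D$ is a division algebra.

\begin{lemma}\label{generators}
In codimension $\le e+1$, every element in the image of $\Ch(B_H)\to\Ch(\ov B_H)$ is a polynomial in $x$, the $u_i$ and the $t_i$.
\end{lemma}
\begin{proof}
In this range $\Ch(B_H)$ is the equivariant Chow ring $\Ch_H(E)$; see \cite{EG,To}. Let $T$ be the diagonal torus of $\PGL(V)$. The map $H\to T$ and the characters $x,u_1,\dots,u_r$ embed $H$ in $T'=T\times\mathbb G_m^{r+1}$. Let $T'$ act on $E$ through $T$. Since $T'/H$ is a split torus, the restriction map
\[
\Ch(E/T)[z_0,\dots,z_r]=\Ch_{T'}(E)\longrightarrow\Ch_H(E)
\]
is surjective.

The variety $E/T$ is an iterated affine bundle over the variety of complete flags of $D$. The latter is the flag bundle of the vector bundle on $X$ obtained by descent from $\mathcal{H}om(\cO(-1),V/\cO(-1))$. Its tautological line bundles are associated with characters of $T$. Therefore $\Ch_H(E)$ is generated by characters of $H$ and by classes pulled back from $X$. By Lemma \ref{degree}, the map $\Ch^j(X)\to\Ch^j(\ov X)$ is zero for $j>0$. This proves the lemma.
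\end{proof}

\begin{prop}\label{key}
The class $x\in\CH^1(\ov B)$ does not belong to $\Lambda(B)$.
\end{prop}
\begin{proof}
Suppose the contrary. Then there is $\zeta\in\Ch^{e+1}(X\times B)$ with $c(\zeta)=x$ in $\Ch^1(\ov B)$.

\emph{Step 1: an invariant class.}
We have $X\times B_H=\PP(\cV)$ for the vector bundle $\cV=(U\times E\times V)/H$ on $B_H$. Put $\eta=c_1(\cO_{\PP(\cV)}(1))$. The group $G$ acts on $X\times B_H$ through the second factor. The map $\sigma_i^*$ fixes $x$, all the $t_j$, and the $u_j$ with $j\ne i$, while
\begin{equation}\label{action}
\sigma_i^*u_i=u_i\pm x,\qquad \sigma_i^*\eta=\eta\pm t_i .
\end{equation}
The signs will not matter. For the characters, these formulas express the conjugation action of $\sigma_i$ on $H$. For $\eta$, note that the operator $\sigma_i$ on $V$ shifts all $H$-weights by $t_i$. It thus identifies $\sigma_i^*\cV$ with the twist of $\cV$ by $\pm t_i$, and it induces the identity of $X$ on the projective bundles.

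By the projective bundle formula and Lemma \ref{generators}, the image of $\zeta$ in $\Ch(\ov X\times\ov B_H)$ is represented by a homogeneous polynomial
\[
P\in\FF_\ell[x,u_1,\dots,u_r,t_1,\dots,t_r][\eta]
\]
of degree $e+1$. Let $\sigma_i$ act on polynomials by \eqref{action}. The class of $P$ is $G$-invariant, because it comes from $X\times B$. Since $e+1<q$, the classes $1,\eta,\dots,\eta^{e+1}$ are linearly independent over $\Ch(\ov B_H)$. Hence every coefficient of $\sigma_iP-P$, as a polynomial in $\eta$, vanishes in $\Ch(\ov B_H)$.

\emph{Step 2: the relations.}
Choose a point of $E(\ov k)$. It identifies $\ov E$ with $\PGL(\ov V)$ and $\ov X$ with $\PP(\ov V)$, and it gives a morphism
\[
S=(\ov U\times\GL(\ov V))/H\longrightarrow\ov B_H .
\]
The variety $S$ is the frame bundle of the vector bundle $(\ov U\times\ov V)/H$ over $\ov U/H$. The Chow ring of a frame bundle is the quotient of the Chow ring of the base by the Chern classes (cf. \cite[\S14]{To}). So, in codimension $\le e+1$,
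\[
\Ch(S)=\big(\FF_\ell[t_1,\dots,t_r]/I\big)[x,u_1,\dots,u_r],
\]
where $I$ is generated by the non-leading coefficients of the polynomial $\prod_{t\in\Theta}(z+t)$. By Step 1,
\begin{equation}\label{congr}
\sigma_iP\equiv P\pmod I\qquad(1\le i\le r).
\end{equation}
The tautological trivialization of $\cV$ over $S$ identifies $\eta$ with $h$. Hence the equality $c(\zeta)=x$ shows that the coefficient of $\eta^e$ in $P$ is congruent to $x$ modulo $I$.

\emph{Step 3: an additive polynomial.}
Write
\[
P=P_0+xf+\sum_{j=1}^ru_jg_j+(\text{terms of degree $\ge2$ in }x,u_1,\dots,u_r)
\]
with $P_0,f,g_j\in\FF_\ell[t_1,\dots,t_r][\eta]$. The polynomials $f$ and $g_j$ are homogeneous of degree $e$, and $\eta^e$ has coefficient $1$ in $f$. Taking the coefficients of $u_j$ and of $x$ in \eqref{congr} gives
\begin{equation}\label{diff}
g_j(\eta\pm t_i)\equiv g_j(\eta),\qquad
f(\eta\pm t_i)\pm g_i(\eta\pm t_i)\equiv f(\eta)\pmod I .
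\end{equation}

Now specialize $t_1,\dots,t_r$ to a basis of $\FF_q$ over $\FF_\ell$. Since $\prod_{t\in\FF_q}(z+t)=z^q-z$, this kills every homogeneous element of $I$ of degree $<q-1$. As $e<q-1$, the congruences \eqref{diff} become equalities in $\FF_q[\eta]$.

Each $g_j$ is then invariant under translation by $\FF_q$ and has degree $<q$, so it is constant. Consequently $f(\eta+t)-f(\eta)$ is constant for every $t\in\FF_q$. The polynomial
\[
f(\eta+z)-f(\eta)-f(z)+f(0)
\]
has degree $<q$ in $z$ and vanishes for all $z\in\FF_q$, so it is zero. Thus $f-f(0)$ is an additive polynomial of degree $e$. This is impossible, since $e$ is not a power of $\ell$.
\end{proof}

Combining \eqref{divlambda} with Propositions \ref{obstruction} and \ref{key}, we obtain:

\begin{coro}\label{generic}
The element $\lambda$ does not belong to $\Nrd(D_{k(B)}^*)\cdot k(B)^{*\ell}$.
\end{coro}

\section{Descent along norm varieties}\label{sec4}

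In this section all fields have characteristic $0$ and contain $\omega$. Our aim is to extend Corollary \ref{generic} to a field of cohomological dimension $\le d$.

\newpara\label{rost}
Let $s\in K^M_{d+1}(K)/\ell$ be a nonzero symbol. A \emph{norm variety} for $s$ is a smooth projective geometrically irreducible $K$-variety $Y$ of dimension $\ell^d-1$ with the following property: an extension $L/K$ splits $s$ if and only if $Y_L$ has a closed point of degree prime to $\ell$. Norm varieties exist by the work of Rost \cite{SJ}.

Put $b_0=(\ell^d-1)/(\ell-1)$. By Rost and Voevodsky, $Y$ carries a projector $\rho\in\CH^{\dim Y}(Y\times Y)$ whose image, the Rost motive, is geometrically $\bigoplus_{i=0}^{\ell-1}\Z_{(\ell)}(ib_0)$; see \cite[\S\S3--4]{KM}. We need two properties of $\rho$.
\begin{enumerate}
\item We have $\rho^*(1)=1$ and $\rho^*\CH^1(Y)=0$. This can be checked over an algebraic closure, because the Picard group of $Y$ injects into its geometric Picard group.
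\item For every smooth $K$-variety $W$ and every $m<b_0$, the external product
\[
\bigoplus_{j\le m}\CH^{m-j}(W)\otimes\rho^*\CH^j(Y)\longrightarrow\rho^*\CH^m(W\times Y)
\]
is surjective.
\end{enumerate}
Property (2) is due to Karpenko and Merkurjev. Their computation of the Chow groups of Rost motives shows that $\rho^*\CH^j(Y)\to\rho^*\CH^j(Y_L)$ is surjective for $j<b_0$ and all $L/K$ \cite[proof of Theorem 4.3]{KM}. Property (2) follows by induction on the dimension of the support in $W$ \cite[proof of Proposition 2.8]{KM}.

We call a field extension \emph{elementary} if it is finite of degree prime to $\ell$, or if it is the function field of a norm variety for a nonzero symbol of degree $d+1$.

\begin{lemma}\label{index}
Let $K$ be a field.
\begin{enumerate}
\item Let $C$ be a central simple $K$-algebra and $\mu\in K^*$. The function field of the variety $\{g\in C\mid\Nrd(g)=\mu\}$ preserves the index of every class in $\Br(K)$.
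\item Every symbol modulo $\ell$ of degree $\ge3$ is split by an extension that preserves the index of every class in $\Br(K)$.
\item An elementary extension preserves the index of every $\ell$-primary class in $\Br(K)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The variety in question, say $Q$, is a torsor under the simply connected group $\mathbf G=\mathbf{SL}_1(C)$. For a simply connected group, the forgetful map $K_0^{\mathbf G}(W)\to K_0(W)$ is surjective for every smooth $\mathbf G$-variety $W$ \cite[\S6]{Me97}. So for any Severi--Brauer variety $X'$ over $K$, the composite
\[
K_0(X')=K_0^{\mathbf G}(Q\times X')\to K_0(Q\times X')\to K_0(X'_{K(Q)})
\]
is surjective. By Quillen's theorem, recalled in the proof of Lemma \ref{degree}, the index is unchanged.

(2) Apply (1) with $C=(a_1,a_2)_\ell$ and $\mu=a_3$, where $a_1,a_2,a_3$ are entries of the symbol.

(3) Only the case of a norm variety $Y$ needs an argument. By (2), $Y$ has a point over an extension $L$ that preserves all $\ell$-primary indices. Since this point is smooth, $L(Y)$ preserves them as well. Hence so does its subfield $K(Y)$.
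\end{proof}

Let $B$ be a model and $K'/k(B)$ an elementary extension. By resolution of singularities there are a model $B'$ with function field $K'$ and a projective surjective morphism $\pi\colon B'\to B$ whose generic fiber is $\Spec K'$ or the given norm variety.

\begin{prop}\label{descent}
In this situation, let $\delta\in\CH^1(\ov B)$. If $\pi^*\delta\in\Lambda(B')$, then $\delta\in\Lambda(B)$.
\end{prop}
\begin{proof}
If $K'/k(B)$ is finite, it suffices to apply $\pi_*$. So assume that the generic fiber of $\pi$ is a norm variety $Y$ for a symbol $s$ over $K=k(B)$. We call a divisor on $B'$ \emph{vertical} if no component of it dominates $B$.

\emph{Step 1: $\pi^*\delta$ is, modulo $\pi^*\Lambda(B)$, the class of a vertical admissible divisor.}
Write $\rho=\sum n_i[Z_i]$. Let $\widetilde Z_i$ be a resolution of the closure of $Z_i$ in $B'\times_BB'$. Let $p_i,p_i'\colon\widetilde Z_i\to B'$ be the two projections, ordered so that the operator
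\[
\Phi=\sum_in_i\,p'_{i*}\,p_i^*
\]
induces $\rho^*$ on the generic fiber. This operator acts on the Chow groups of $B'$, of $\ov{B'}$ and of $X\times B'$, and it commutes with $c$. We have $\Phi(1)=1$ and $\pi p_i=\pi p_i'$. So the projection formula gives $\Phi(\pi^*\delta)=\pi^*\delta$.

By hypothesis $\pi^*\delta=c(\zeta')+\ell\,\ov M$ with $\zeta'\in\CH^{e+1}(X\times B')$ and $M\in\CH^1(B')$. Therefore
\[
\pi^*\delta=c(\Phi\zeta')+\ell\,\ov{\Phi M}.
\]
By \eqref{rost} (1), $\Phi M$ is the class of a vertical divisor. By \eqref{ineq}, we may apply \eqref{rost} (2) with $W=X_K$ and $m=e+1$. It shows that the restriction of $\Phi\zeta'$ to $X_K\times Y$ is the sum of a class pulled back from $X_K$ and of external products with cycles of codimension $\ge2$ on $Y$. Taking closures, we get
\[
\Phi\zeta'=\pi^*\zeta+\zeta'',\qquad\zeta\in\CH^{e+1}(X\times B),
\]
where each component of $\zeta''$ lies over a vertical divisor or over a subvariety of codimension $\ge2$ in $B'$. Lemma \ref{vertical} (1) now yields a vertical admissible divisor $\Delta'$ on $B'$ such that
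\[
\pi^*\big(\delta-c(\zeta)\big)=[\ov{\Delta'}].
\]

\emph{Step 2: $\Delta'$ comes from $B$.}
Choose a divisor $\Delta_0$ on $\ov B$ in the class $\delta-c(\zeta)$. Then $\pi^*\Delta_0-\ov{\Delta'}=\frac1n\dv(g)$ for some rational function $g$ on $\ov{B'}$ and some $n$ prime to $\ell$. This divisor is vertical, and $Y$ is projective and geometrically integral, so $g$ comes from $\ov B$. After changing $\Delta_0$ within its class, we have $\pi^*\Delta_0=\ov{\Delta'}$ as divisors. Since $\pi^*$ is injective on divisors, $\Delta_0$ is Galois invariant. We regard it as a divisor on $B$, so that $\pi^*\Delta_0=\Delta'$.

\emph{Step 3: $\Delta_0$ is admissible.}
Let $Z\subset B$ be a prime divisor that is not small, and put $\kappa=k(Z)$. Identify the completion of $K$ at $Z$ with $\kappa(\!(t)\!)$. Over this field, $s$ is a sum of symbols each having at least $d\ge3$ entries in $\kappa^*$. By Lemma \ref{index} (2), there is an extension $\kappa'/\kappa$ such that $\ind(D_{\kappa'})=\ind(D_\kappa)$ and $s$ splits over $\kappa'(\!(t)\!)$.

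Hence $Y$ has a point over a finite extension of $\kappa'(\!(t)\!)$ of degree prime to $\ell$. Let $\cO$ be the valuation ring of this extension, and $v$ its valuation. The ramification index $v(t)$ and the residue degree are prime to $\ell$. In particular, the index of $D$ over the residue field of $\cO$ is divisible by $\ell^2$.

Since $\pi$ is proper, the point of $Y$ extends to a $B$-morphism $\varphi\colon\Spec\cO\to B'$. Its image lies in no vertical divisor. By Lemma \ref{length} (2), $\ell$ divides
\[
v(\varphi^*\Delta')=v(\varphi^*\pi^*\Delta_0)=v(t)\cdot\mathrm{mult}_Z(\Delta_0).
\]
So $\ell$ divides $\mathrm{mult}_Z(\Delta_0)$, and $\Delta_0$ is admissible.

By Lemma \ref{vertical} (2), we conclude that $\delta=c(\zeta)+[\ov{\Delta_0}]$ lies in $\Lambda(B)$.
\end{proof}

\begin{lemma}\label{tower}
Every field $K$ has an extension $K^\sharp$ with the following properties:
\begin{enumerate}
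\item Every finite subset of $K^\sharp$ lies in a subfield obtained from $K$ by finitely many elementary extensions.
\item The absolute Galois group of $K^\sharp$ is a pro-$\ell$ group of cohomological dimension $\le d$.
\end{enumerate}
\end{lemma}
\begin{proof}
Property (1) is stable under unions of chains and under finite extensions of degree prime to $\ell$. Suppose that $L/K$ satisfies (1) and that $s$ is a nonzero symbol of degree $d+1$ over $L$. Then $s$ is defined over a subfield as in (1). If $Y$ is a norm variety for $s$ over that subfield, then $L(Y)$ again satisfies (1).

By transfinite induction, every $L$ satisfying (1) is therefore contained in a field $L'$ satisfying (1) that splits all symbols of degree $d+1$ over $L$ and has no proper finite extension of degree prime to $\ell$. Let $K^\sharp$ be the union of $K\subseteq K'\subseteq K''\subseteq\cdots$. Its absolute Galois group is a pro-$\ell$ group, and $K^M_{d+1}(K^\sharp)/\ell=0$. The norm residue theorem \cite{Vo} gives $H^{d+1}(K^\sharp,\Z/\ell)=0$, which proves (2).
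\end{proof}

\begin{prop}\label{basic}
Let $B$ and $\lambda$ be as in \eqref{construction}, and let $F=k(B)^\sharp$. Then $\lambda\notin\Nrd(D_F^*)\cdot F^{*\ell}$.
\end{prop}
\begin{proof}
Otherwise $\lambda$ is a reduced norm times an $\ell$-th power over some finite tower of elementary extensions of $k(B)$. Choose corresponding models $B_n\to\dots\to B_0=B$ as above. By \eqref{divlambda} and Proposition \ref{obstruction}, the pull-back of $x$ lies in $\Lambda(B_n)$. Applying Proposition \ref{descent} $n$ times, we get $x\in\Lambda(B)$. This contradicts Proposition \ref{key}.
\end{proof}

\section{Proofs of main results}\label{sec5}

\newpara\label{reduce}
Let $k$ be a field of characteristic $\ne\ell$, and let $\al\in\Br(k)$ have index divisible by $q$. Adjoin $\omega$ to $k$, and then pass to the function field of the generalized Severi--Brauer variety of right ideals of reduced dimension $q$. By the index reduction formula \cite{Bl}, $\al$ has index exactly $q$ over the resulting field $k'$. So we may apply \S\S\ref{sec2}--\ref{sec4} over $k'$ to the division algebra $D$ representing $\al_{k'}$.

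\begin{proof}[{\bf Proof of Theorem \ref{main1}}]
Assume (2). Over any extension $F$, each primary component of $\al_F$ has index $1$, $4$ or a prime. It satisfies Suslin's conjecture by Example \ref{known} (1) and (2). The Rost kernel of $\al_F$ is the intersection of the Rost kernels of its primary components. The same holds for the Suslin group \cite[Lemma 3.3]{HW}. This proves (1).

If (2) fails, then $q\mid\ind(\al)$ for some prime $\ell$. Let $k'$ be as in \eqref{reduce} and put $F=k'(B)$. Then $\lambda\in\cR(\al_F)$ by Lemma \ref{inR}, while $\lambda\notin\cS(\al_F)$ by Corollary \ref{generic} and \eqref{Sincl}.
\end{proof}

Proposition \ref{basic} already gives counterexamples in cohomological dimension $\le d$, but it lowers the period to $\ell$ and the index to $q$. To keep the period and the index, we place this example in a larger family.

\begin{proof}[{\bf Proof of Theorem \ref{main2}}]
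We may assume $\omega\in k$, since adjoining $\omega$ is an extension of degree prime to $\ell$. Let $\ell^a$ be the period of $\al$, and let $A$ be an algebra representing $\al$. By \eqref{reduce}, Lemma \ref{inR} and Proposition \ref{basic}, there are a field $F_1\supseteq k$ and an element $\lambda\in F_1^*$ such that:
\begin{itemize}
\item the absolute Galois group of $F_1$ is a pro-$\ell$ group of cohomological dimension $\le d$;
\item $\al_{F_1}$ is the class of a tensor product $C_1\otimes\dots\otimes C_r$ of algebras of degree $\ell$, and $\lambda$ is a reduced norm from each $C_i$;
\item $\lambda\notin\Nrd(\al_{F_1})\cdot F_1^{*\ell}$.
\end{itemize}

\emph{The family.}
Embed $\PGL_{\ell^a}$ in some $\GL_n$ and put $Q=\GL_n/\PGL_{\ell^a}$. This variety carries an Azumaya algebra $\mathcal C$ of degree $\ell^a$. Every central simple algebra of degree $\ell^a$ over an extension of $k$ is a fiber of $\mathcal C$. Let $\mathcal Z_1$ be the variety of tuples
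\[
(\mu;\ s_1,g_1,\dots,s_b,g_b),\qquad \mu\in\mathbb G_m,\quad s_i\in Q,\quad g_i\in\mathcal C_{s_i},\quad\Nrd(g_i)=\mu .
\]
Put $C=\mathcal C_{s_1}\otimes\dots\otimes\mathcal C_{s_b}$, and let $\mathcal Z\to\mathcal Z_1$ be the Severi--Brauer scheme of $A\otimes C^{\mathrm{op}}$. The variety $\mathcal Z$ is smooth and geometrically irreducible. We claim that $F=k(\mathcal Z)^\sharp$ has the required properties.

\emph{Proof of (2).}
Let $\gamma$ be the Brauer class of $C$. If $\ell^a\nmid j$, then $\beta+j\gamma$ has index divisible by $\ell^b$ over $k(\mathbb G_m\times Q^b)$, for every $\beta\in\Br(k)$. To see this, extend scalars to $\ov k$ and specialize the $\mathcal C_{s_i}$ to symbol algebras $(y_i,z_i)_{\ell^a}$ in independent variables. By Lemma \ref{index} (1), passing from $k(\mathbb G_m\times Q^b)$ to $k(\mathcal Z_1)$ changes no index. The formula of Schofield and Van den Bergh \cite{SV} now gives
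\[
\ind(i\al_{k(\mathcal Z)})=\gcd_j\,\ind\big(i\al+j(\al-\gamma)\big)_{k(\mathcal Z_1)}=\ind(i\al).
\]
Indeed, the terms with $\ell^a\mid j$ equal $\ind(i\al)$, and the others are divisible by $\ell^b$. By Lemma \ref{index} (3), these indices do not change over $F$.

\emph{Proof of (3).}
Over $F$ we have $\al=\gamma$, and $\mu$ is a reduced norm from each factor of $C$. So $\mu\in\cR(\al_F)$. Suppose that $\mu\in\Nrd(\al_F)\cdot F^{*\ell}$. Then the same relation holds over a field $L$ obtained from $k(\mathcal Z)$ by finitely many elementary extensions.

Call \emph{Puiseux field} any field obtained from $F_1$ by finitely many steps $\Omega\mapsto\bigcup_n\Omega(\!(t^{1/n})\!)$. Such a field has the same absolute Galois group as $F_1$. If a smooth geometrically irreducible variety has a point over a Puiseux field, then expansion in local coordinates at that point embeds its function field in a larger Puiseux field.

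The variety $\mathcal Z$ has an $F_1$-point at which $\mu=\lambda$. To obtain one, take $\mathcal C_{s_i}=M_{\ell^{a-1}}(C_i)$ for $i\le r$, and take $\mathcal C_{s_i}$ split for $r<i\le b$. Thus $k(\mathcal Z)$ embeds over $k$ in a Puiseux field, in such a way that $\mu$ maps to $\lambda$ times an $\ell$-th power.

Such an embedding extends along any elementary extension, possibly after enlarging the Puiseux field. For a finite extension of degree prime to $\ell$, this holds because the Galois group is a pro-$\ell$ group. For a norm variety, it holds because the symbol vanishes over a Puiseux field, so that the variety has a rational point there.

Hence $L$ embeds in a Puiseux field $\Omega$, and $\lambda\in\Nrd(\al_\Omega)\cdot\Omega^{*\ell}$. For a central division algebra $A'$ over any field, the leading coefficient of a reduced norm from $A'(\!(t)\!)$ is a reduced norm from $A'$. Taking leading coefficients repeatedly, we find $\lambda\in\Nrd(\al_{F_1})\cdot F_1^{*\ell}$. This is a contradiction.

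\emph{Proof of (1).}
Lemma \ref{tower} gives $\cd(F)\le d$. By (3) and Example \ref{known} (3), we have $\cd(F)\ge3$.
\end{proof}

\section{Limits of the method}\label{sec6}

\newpara
For $\ell=2$, our argument stops at cohomological dimension $4$. The smallest even integer that is not a power of $2$ is $e=6$, so the obstruction lies in codimension $7$. For symbols of degree $4$, property \eqref{rost} (2) is available only in codimension less than $7$. The same numerical condition explains why index $4$ escapes the construction: a Severi--Brauer variety of dimension $3$ has no room for such an $e$.

\newpara
The fields in Theorem \ref{main2} are built as infinite towers, and we do not know whether they can be chosen to be $C_3$-fields. So we do not answer the question, raised in \cite[\S6]{HW}, whether every $C_3$-field satisfies Suslin's conjecture. In particular, our results say nothing about function fields of complex threefolds.

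\end{document}
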